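\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\def\D{\mathscr{D}}
\def\L{\mathscr{L}}
\def\R{\mathscr{R}}
\def\T{\mathcal{T}}
\def\ig#1{\mathsf{IG}(#1)}
\def\pre#1#2{\langle #1 \mid #2 \rangle}
\def\LR{\mathrm{LR}}
\def\UD{\mathrm{UD}}
\DeclareMathOperator\im{im}

\begin{document}

\title[The size of a band needed to realise a group]
{The size of a band needed to realise a group\\ in a free idempotent generated semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dolinka and Ru\v skuc proved that every group $G$ is a maximal subgroup of the free idempotent generated semigroup over
a band. Their band has order quadratic in the length $\ell$ of a presentation of $G$. We show that, for a fixed number
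$d\geq2$ of generators, a band of order $(1+o(1))\,\ell/\log_{2d-1}\ell$ suffices. This is best possible, leading
constant included, even if arbitrary semigroups are allowed in place of bands. We also show that every group, finitely
presented or not, arises from a band with just three elements outside its minimal ideal, whereas two such elements yield
only free groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be the set of idempotents of a semigroup $S$. A pair $\{e,f\}\subseteq E$ is \emph{basic} if at least one of
$ef$, $fe$ belongs to $\{e,f\}$, in which case both products are idempotents. These products turn $E$ into a partial
algebra, the \emph{biordered set} of $S$, and they are the defining relations of the \emph{free idempotent generated
semigroup}
\[
\ig{S}=\pre{E}{e\cdot f=ef \text{ for all basic pairs } \{e,f\}}.
\]
We say that $S$ \emph{realises} a group $G$ if some maximal subgroup of $\ig{S}$ is isomorphic to $G$.

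The first semigroup realising a non-free group was found by Brittenham, Margolis and Meakin \cite{BMM}. Gray and
Ru\v skuc \cite{GR} then realised all groups, using finite semigroups for the finitely presented ones, and Gould and
Yang \cite{GY} realised all groups by endomorphism monoids of free acts. Dolinka \cite{Do} asked which groups are
realised by \emph{bands}, that is, by semigroups consisting of idempotents. The answer, due to Dolinka and Ru\v skuc
\cite{DR}, is again all of them. From a presentation $\pre{A}{R}$ with relations of the form $ab=c$ they build a band
with
\begin{equation}\label{eq:DR}
(2|A|+2)(|A|+2)+1+2|A|+|R|
\end{equation}
elements, of which $1+2|A|+|R|$ lie outside the minimal ideal. Subsequent work has turned to the word problem of
$\ig{S}$ \cite{DGR,YDG} and to particular monoids; see for instance \cite{EGMR}.

In this paper we determine how small the band in the Dolinka--Ru\v skuc theorem can be made. The \emph{length} of a group
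presentation is the sum of the lengths of its relators. Our first result applies to all groups.

\begin{thm}\label{th1}
Every group $G$ is realised by a band with exactly three elements outside its minimal ideal. If $G$ has a finite
presentation with $d\geq1$ generators and length $\ell$, this band can be chosen of order $O(d+\ell)$. A band with at most
two elements outside its minimal ideal realises only free groups.
\end{thm}

For finitely presented groups one can do better than linear. Logarithms are natural, and we put
\[
\Lambda=\Lambda(d,\ell)=\frac{\ell\,\log(2d-1)}{\log\ell}\qquad(2\leq d\leq\ell,\ \ell\geq3).
\]

\begin{thm}\label{th2}
Every group having a presentation with at most $d$ generators and length at most $\ell$ is realised by a band with at
most three $\D$-classes and at most
\[
\Bigl(1+O\Bigl(\frac{\log d+\log\log\ell}{\log\ell}\Bigr)\Bigr)\Lambda
\]
elements. The implied constant is absolute.
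\end{thm}

\begin{thm}\label{th3}
There is a group $G$, having a presentation with at most $d$ generators and length at most $\ell$, such that every
semigroup realising $G$ has at least $(1-o(1))\Lambda$ idempotents; here $o(1)\to0$ as $\ell\to\infty$, uniformly in
$d$. For fixed $d$ one can take $G$ to be a one-relator group, and the bound improves to
\[
\Bigl(1+\frac{\log\log\ell-O(1)}{\log\ell}\Bigr)\Lambda .
\]
\end{thm}

Let $\beta(d,\ell)$ be the least $N$ such that all the groups in Theorem \ref{th2} are realised by bands of order at most
$N$. The last two theorems give $\beta(d,\ell)=\Theta(\Lambda)$ in the whole range $2\leq d\leq\ell$, and
$\beta(d,\ell)\sim\Lambda$ when $d=\ell^{o(1)}$. For fixed $d$ they also give the order of the second term:
\[
\beta(d,\ell)=\frac{\ell}{\log_{2d-1}\ell}\Bigl(1+\Theta\Bigl(\frac{\log\log\ell}{\log\ell}\Bigr)\Bigr).
\]
These formulae remain true if one allows all semigroups and counts only their idempotents.

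Like the authors of \cite{GR,DR}, we adjoin pairs of transformations to a rectangular band. The use of a minimal ideal
with few rows goes back to \cite{GR}, and that of a left zero semigroup above it to \cite{DR}. The form of the estimates,
and the device of tabulating all short words, come from the work of Shannon \cite{Sh} and Lupanov \cite{Lu} on circuits.
The closest predecessor of Theorem \ref{th3} is due to Kapovich and Schupp \cite{KS}. They used the rigidity theorem of
\cite{KSS}, as we do, to show that all presentations of a random one-relator group have length $\Omega(\ell/\log\ell)$.
This does not give Theorem \ref{th3}, even up to a constant, because $N$ idempotents can produce on the order of $N^2$
relations. We get round this by passing to finite $2$-quotients, for which about $N$ of the relations suffice.

\section{Presentations for maximal subgroups}

Replacing $S$ by the subsemigroup generated by $E$ does not change $\ig{S}$, so assume that $S$ is idempotent generated.
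Let $D$ be the $\D$-class of $e\in E$. Index its $\R$-classes (\emph{rows}) by $I$ and its $\L$-classes (\emph{columns})
by $J$, and write $e_{ij}$ for the idempotent in row $i$ and column $j$, if there is one. The \emph{Graham--Houghton
graph} $\Gamma$ has vertex set $I\sqcup J$ and an edge $f_{ij}$ from $i$ to $j$ for each $e_{ij}$. It is a connected
simple bipartite graph. A \emph{square} $(i,k;j,l)$ is a $4$-cycle of $\Gamma$ with rows $i,k$ and columns $j,l$. It is
\emph{singular} if, with its rows and columns suitably ordered, some $x\in E$ satisfies
\[
xe_{ij}=e_{ij},\quad xe_{kj}=e_{kj},\quad e_{ij}x=e_{il},\quad e_{kj}x=e_{kl},
\]
or the left-right dual of these conditions.

The next result is proved in \cite{BMM} for regular semigroups. In general it is a reformulation of
\cite[Theorem 5]{GR}; see also \cite[Section 4.2]{EGMR}.

\begin{pro}\label{pro:GH}
The maximal subgroup $H$ of $\ig{S}$ containing $e$ is isomorphic to the fundamental group of the complex obtained from
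$\Gamma$ by attaching a $2$-cell along each singular square.
\end{pro}

Suppose that $S$ is a band. Then $\Gamma$ is complete bipartite. Each $x$ with $D_x\geq D$ induces idempotent maps
$\sigma_x$ on $I$ and $\tau_x$ on $J$, given by $xe_{ij}=e_{\sigma_xi,j}$ and $e_{ij}x=e_{i,j\tau_x}$. Choose a row and a
column, both called $0$. The edges incident with them form a spanning tree, so $H$ has generators $f_{ij}$ and relations
\begin{align}
f_{i0}=f_{0j}&=1 && (i\in I,\ j\in J),\label{rel0}\\
f_{ij}f_{kj}^{-1}&=f_{i,j\tau_x}f_{k,j\tau_x}^{-1} && (i,k\in\im\sigma_x,\ j\in J),\label{relLR}\\
f_{ij}^{-1}f_{il}&=f_{\sigma_xi,j}^{-1}f_{\sigma_xi,l} && (i\in I,\ j,l\in\im\tau_x).\label{relUD}
\end{align}
Here $x$ runs over the elements strictly above $D$, since those of $D$ induce constant maps and give trivial relations.
This is the presentation used in \cite{Do,DR}.

\section{Construction of the bands}\label{sec:con}

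A \emph{frame} consists of the following data:
\begin{itemize}
\item a set $I$ of rows, with a base row $0$;
\item two colourings $\gamma_\nu\colon I\to C_\nu$ $(\nu=1,2)$, where $0\in C_\nu$ and $\gamma_\nu(0)=0$;
\item two indexed families $P_1,P_2$ of subsets of $I$, called \emph{lines} of kind $1$ and $2$.
\end{itemize}
We require that a line of kind $\nu$ contains exactly one row of each colour in $C_\nu$, and that the other colouring
$\gamma_{3-\nu}$ is constant on it. We also require that the \emph{incidence graph}, which joins each line to its rows,
is connected. Put $P=P_1\sqcup P_2$.

Take disjoint alphabets $Y_1,Y_2$, with $Y_\nu$ empty if $P_\nu$ is. A \emph{labelling} $z$ assigns to each line $p$ of
kind $\nu$ a label $z(p)\in Y_\nu\cup\{0\}$. Given a family $Z$ of labellings, let
\[
J=\{0\}\sqcup Y_1\sqcup Y_2\sqcup Z.
\]
Let $\T$ be the semigroup of all pairs $(\sigma,\tau)$, where $\sigma\colon I\to I$ acts on the left and
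$\tau\colon J\to J$ on the right. The pairs of constant maps form an ideal $K$ of $\T$, which is an $I\times J$
rectangular band. For $p\in P_\nu$ define $e_p=(\sigma_p,\tau_p)\in\T$ as follows: $\sigma_pi$ is the row of $p$ with the
same $\gamma_\nu$-colour as $i$, and
\[
j\tau_p=\begin{cases} j & \text{if } j\in Y_\nu\cup\{0\},\\ 0 & \text{if } j\in Y_{3-\nu},\\
z(p) & \text{if } j=z\in Z.\end{cases}
\]
If $p,p'$ have the same kind then $e_pe_{p'}=e_p$. If their kinds differ then $\sigma_p$ is constant on
$p'=\im\sigma_{p'}$ and $\tau_{p'}$ is constant on $\im\tau_p$, so $e_pe_{p'}\in K$. Hence
\[
B=K\cup\{e_p: p\in P\}
\]
is a band with minimal ideal $K$, at most three $\D$-classes, and at most $|I||J|+|P|$ elements.

To describe the resulting group, introduce symbols $g_{c,y}$ for $c\in C_\nu\setminus\{0\}$, $y\in Y_\nu$, $\nu=1,2$, and
put $g_{c,y}=1$ if $c=0$ or $y=0$. Under a labelling $z$, a step from a row $i$ to a row $k$ through a line $p$ of kind
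$\nu$ \emph{reads} the word
\begin{equation}\label{eq:step}
g_{\gamma_\nu(i),z(p)}\;g_{\gamma_\nu(k),z(p)}^{-1}.
\end{equation}
A walk reads the product of the words of its steps.

\begin{pro}\label{pro:frame}
Let $\Omega$ be a set of closed walks at the base row which generates the fundamental group of the incidence graph. Then
$B$ realises the group whose generators are the $g_{c,y}$, and whose relators are the words read by the walks in $\Omega$
under the labellings in $Z$.
\end{pro}

\begin{proof}
We simplify \eqref{rel0}--\eqref{relUD} for $D=K$. In the presence of \eqref{rel0}, the relations \eqref{relUD} for
$e_p$, $p\in P_\nu$, say exactly that $f_{iy}$ depends only on $\gamma_\nu(i)$ and $y$ when $y\in Y_\nu$. So we may write
$f_{iy}=g_{\gamma_\nu(i),y}$, in agreement with the convention $g_{0,y}=g_{c,0}=1$.

Next consider \eqref{relLR} for $e_p$. It is trivial for $j\in Y_\nu\cup\{0\}$. For $j\in Y_{3-\nu}$ it says that
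$f_{ij}=f_{kj}$ for $i,k\in p$, which we already know because $\gamma_{3-\nu}$ is constant on $p$. For $j=z\in Z$ it
says that $f_{iz}f_{kz}^{-1}$ equals \eqref{eq:step}. As $f_{0z}=1$, we can eliminate $f_{iz}$, replacing it by the word
read under $z$ along a fixed walk from $i$ to $0$. The remaining relations are then equivalent to saying that every
closed walk at $0$ reads $1$, and it is enough to impose this on $\Omega$.
\end{proof}

One case will be used repeatedly. Suppose $C_1=\{0,1\}$ and $Y_1=A$, and identify $g_{1,a}$ with $a$. Lines of kind $1$
then have two rows, and we call them \emph{edges}. A walk along $2u$ distinct edges, starting at a row of
$\gamma_1$-colour $0$, can be labelled so as to read any prescribed word
\[
a_1^{-1}a_2\,a_3^{-1}a_4\cdots a_{2u-1}^{-1}a_{2u}\qquad(a_1,\dots,a_{2u}\in A\cup\{1\}).
\]
We call this an \emph{alternating word} of length $2u$, with \emph{first letter} $a_1$.

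\section{Proof of Theorem \ref{th1}}

As in \cite{GR,DR}, we start from a presentation $\pre{A}{R}$ of $G$ with all relations of the form $ab=c$. Any
presentation can be converted into one of these. Add a generator $o$ with $oo=o$, and for each original generator $a$ a
generator $\bar a$ with $a\bar a=o$. Then replace each relator $a_1\cdots a_k$, written as a positive word, by the
relations $b_{j-1}a_j=b_j$ $(1\leq j\leq k)$, where $b_0=b_k=o$ and the other $b_j$ are new generators. If we began with
$d$ generators and length $\ell$, then $|A|+|R|=O(d+\ell)$.

Take the frame with $C_1=\{0,1,2\}$, $C_2=\{0\}$ and rows $0,1,2,0',1',2'$, where $\gamma_1(c)=\gamma_1(c')=c$. Its
lines, all of kind $1$, are
\[
\{0,1,2'\},\qquad\{1,2,0'\},\qquad\{2,0,1'\}.
\]
The only cycle of the incidence graph passes through the rows $0,1,2,0$. If the three lines have labels $(y_0,y_1,y_2)$,
it reads
\[
g_{1,y_0}^{-1}\,g_{1,y_1}\,g_{2,y_1}^{-1}\,g_{2,y_2}.
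\]
Let $Y_1=A\sqcup R$, and let $Z$ consist of the following labellings, for $a\in A$ and $r=(ab,c)\in R$:
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{labelling} & (a,0,a) & (r,0,c) & (b,0,r) & (a,r,0)\\
\hline
\text{relation} & g_{1,a}=g_{2,a} & g_{1,r}=g_{2,c} & g_{1,b}=g_{2,r} & g_{1,a}\,g_{2,r}=g_{1,r}\\
\hline
\end{array}
\]
The first three families eliminate all generators except the $g_{1,a}$ $(a\in A)$, and the fourth then becomes
$g_{1,a}g_{1,b}=g_{1,c}$. By Proposition \ref{pro:frame}, $B$ realises $G$. Moreover $|B\setminus K|=3$ and
$|B|=12|A|+24|R|+9$.

For the last assertion of the theorem, let $D$ be a $\D$-class of a band with at most two elements strictly above it. Let
$\widehat H$ be the group defined by \eqref{relLR} and \eqref{relUD} alone. It is the fundamental group of the complex
of Proposition \ref{pro:GH} with all vertices identified, and so has $H$ as a free factor. Thus it suffices to show that
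$\widehat H$ is free.

For $x$ strictly above $D$ put $I_x=\im\sigma_x$ and $J_x=\im\tau_x$. Choose $i_x\in I_x$ and $j_x\in J_x$, and put
$I_x'=I_x\setminus\{i_x\}$, $J_x'=J_x\setminus\{j_x\}$. The relations due to $x$ are equivalent to those of the squares
\begin{align*}
\LR_x(i,j)&=(i,i_x;j,j\tau_x) && (i\in I_x',\ j\notin J_x),\\
\UD_x(i,j)&=(i,\sigma_xi;j,j_x) && (i\notin I_x,\ j\in J_x').
\end{align*}
We regard each of these as a definition of $f_{ij}$. This generator occurs in no other square on the list for $x$, so
$\widehat H$ is free if there is at most one element above $D$. Suppose there are two, $x$ and $y$.

\emph{Case 1: $D_x=D_y$.} By duality we may assume $xy=x$ and $yx=y$. Then $\ker\sigma_x=\ker\sigma_y$ and $J_x=J_y$, so
the relations $\UD_y$ follow from the $\UD_x$ and can be dropped. If $I_x$ meets $I_y$, choose $i_x=i_y$, and for
$i\in I_x'\cap I_y'$ use $\LR_x(i,j)$ to replace $\LR_y(i,j)$ by
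\[
f_{i,j\tau_x}f_{i_x,j\tau_x}^{-1}=f_{i,j\tau_y}f_{i_x,j\tau_y}^{-1}.
\]
Eliminate the generators defined by the remaining $\LR$ relations, and then those defined by the $\UD_x$. Only the
displayed relations survive. They identify pairs of members of a free basis, namely the basis obtained by replacing
$f_{il}$ with $f_{il}f_{i_x,l}^{-1}$ for $i\in I_x'$, $l\in J_x$. So $\widehat H$ is free.

\emph{Case 2: $D_x<D_y$.} Here $xy=yx=x$, so $I_x\subseteq I_y$ and $J_x\subseteq J_y$. For $j\notin J_y$, the relation
$\LR_x(i,j)$ follows from the relations of $y$ and $\LR_x(i,j\tau_y)$, the latter being unnecessary if $j\tau_y\in J_x$.
The dual statement holds for $\UD_x(i,j)$ with $i\notin I_y$. Hence, among the squares of $x$, we need only keep those
inside $I_y\times J_y$. Eliminating the generators defined by $y$, and then those defined by $x$, leaves no relations.

\emph{Case 3: $D_x$ and $D_y$ are incomparable.} Now $xy,yx\in D$, so $\sigma_x$ is constant on $I_y$ and $\tau_x$ is
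constant on $J_y$. Take $i_x,j_x$ to be these constant values, and choose $i_y,j_y$ symmetrically. Then
$I_x'\cap I_y=J_x'\cap J_y=\varnothing$, and likewise with $x,y$ interchanged. The only generators defined twice are
therefore indexed by $I_x'\times J_y'$ or $I_y'\times J_x'$.

Let $(i,j)\in I_x'\times J_y'$. The relations $\UD_y(i,j)$ and $\UD_y(i_x,j)$ give the relation of the square
$(i,i_x;j,j_y)$. Together with $\LR_x(i,j_y)$ this gives the relation of $(i,i_x;j,j_x)=\LR_x(i,j)$. (If $i_x\in I_y$
then $i_x=i_y$ and $\UD_y(i_x,j)$ is not needed; similarly for $\LR_x(i,j_y)$ if $j_y\in J_x$.) So we may drop $\LR_x$ on
$I_x'\times J_y'$, and also $\LR_y$ on $I_y'\times J_x'$. Now no generator is defined twice, the $\LR$ definitions use
only undefined generators, and the $\UD$ definitions use only generators that are undefined or have an $\LR$ definition.
Once more all relations can be eliminated. This proves Theorem \ref{th1}.

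\section{Proof of Theorem \ref{th2}}\label{sec:up}

The main step is to show that one element of the band can account for $s$ letters of the relators, as long as there are
few words of length $s$. All implied constants in this section are absolute.

\begin{pro}\label{pro:up}
Let $s\geq1$ and $q\geq2$ be integers, put $n=2(2d-1)^s$ and $W=\ell/s$, and suppose that $W\geq q^{20}n$. Then every
group $G=\pre{A_0}{R_0}$ with at most $d$ generators and length at most $\ell$ is realised by a band with at most three
$\D$-classes and at most $(1+O(1/q))W$ elements.
\end{pro}

\begin{proof}
We may assume that $A_0\neq\varnothing$ and that $R_0$ consists of distinct non-empty reduced words. There are at most
$n$ such words of length at most $s$, so $|R_0|\leq n+W$. Put
\[
h=q^5,\qquad t=q^{11},\qquad u_0=0,\qquad u_{i+1}=\lfloor(1+1/q)u_i\rfloor+1,
\]
and let $m$ be least with $u_m\geq qt$. Then $u_1=1$, $u_2=2$, $u_m\leq2qt$, and
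\begin{equation}\label{eq:sum}
u_1+\dots+u_m\leq(q+1)u_m=O(q^2t).
\end{equation}

\emph{Step 1: a new presentation.} Let $A$ have one symbol $[v]$ for each non-empty reduced word $v$ of length at most
$s$. The \emph{dictionary relators} are
\[
1^{-1}[x]\,1^{-1}[x^{-1}]\quad(x\in A_0),\qquad
[vx]^{-1}[v]\,1^{-1}[x]\quad(x\in A_0^{\pm1},\ vx\text{ reduced},\ 2\leq|vx|\leq s).
\]
There are at most $n$ of them, and they present the free group on $A_0$, with $[v]$ representing $v$. Modulo these
relators, any reduced word of length at most $2su$ equals an alternating word of length $2u$ over $A$: cut it into $2u$
possibly empty pieces $v_1,v_2,\dots$ of length at most $s$, and take $[v_1^{-1}]^{-1}[v_2]\cdots$.

Call $r\in R_0$ \emph{short, of type $i$}, if $2su_{i-1}<|r|\leq2su_i$ with $1\leq i\leq m$. Rewrite such an $r$ as an
alternating word of length $2u_i$, and note that
\begin{equation}\label{eq:short}
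2u_i-2\leq2(1+1/q)u_{i-1}\leq(1+1/q)|r|/s.
\end{equation}
The dictionary relators are also counted as short, of type $2$.

Any other $r\in R_0$ has $|r|>2sqt$. Write it as a product $w_1\cdots w_k$ of alternating words of length $2t$, where
\begin{equation}\label{eq:long}
k=\Bigl\lceil\frac{|r|}{2st}\Bigr\rceil\leq(1+1/q)\frac{|r|}{2st}.
\end{equation}
Introduce new generators $b_1,\dots,b_{k-1}$, put $b_0=b_k=1$, and replace $r$ by the \emph{links}
$b_j^{-1}b_{j-1}w_j$ $(1\leq j\leq k)$. Altogether this adds at most $W/t$ generators. Make their number divisible by $h$
by adding fewer than $h$ further generators $b$, each killed by a link $b^{-1}\cdot1\cdot(1^{-1}1)^t$. Rename all these
generators as $g_{c,y}$ $(1\leq c\leq h,\ y\in Y_2)$, so that
\[
|Y_2|\leq W/(th)+1.
\]
We take $Y_1=A$, $C_1=\{0,1\}$ and $C_2=\{0,1,\dots,h\}$. The symbols $g_{c,y}$ of Section \ref{sec:con} are now
precisely the generators of our presentation of $G$, and its relators are the short relators and the links.

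\emph{Step 2: templates.} We describe $m+1$ frames, called \emph{templates}. The \emph{size} of a frame is its number of
rows other than the base row.

The \emph{book of type $i$} has an edge from the base row to a second row, and $q$ internally disjoint paths of
$2u_i-1$ edges leading back. The colouring $\gamma_1$ alternates along edges, and $\gamma_2=0$. The size is
$1+q(2u_i-2)$. The $q$ cycles through the first edge generate the fundamental group. They can be labelled so as to read
any $q$ alternating words of length $2u_i$ with a common first letter.

The \emph{ring} has a single cycle. Starting at the base row, it passes through $4h$ lines of kind $2$, visiting rows
with $\gamma_2$-colours
\[
0,1,0,2,\dots,0,h,\ 0,1,0,2,\dots,0,h,\ 0,
\]
and then returns to the base row along $2t$ edges. Each line of kind $2$ is completed by $h-1$ rows lying on no other
line. We put $\gamma_1=0$ on the lines of kind $2$; along the edges $\gamma_1$ alternates and $\gamma_2=0$. The size is
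less than $2t+4h^2=2t(1+2/q)$. A step of kind $2$ with label $y$ reads $g_{c,y}^{-1}$ if it goes from colour $0$ to $c$,
and $g_{c,y}$ if it goes from $c$ to $0$. Using at most one non-zero label on the first $2h$ lines and at most one on the
next $2h$, we can therefore make the ring read any link.

By \eqref{eq:sum}, the sum $\kappa$ of the sizes of the templates satisfies $\kappa=O(q^3t)=O(q^{14})$.

\emph{Step 3: jobs.} Divide the short relators of each type and each first letter into batches of $q$, filling the last
batch with repetitions if necessary. A \emph{job} is a batch or a link. Each job is read by a labelling of the
corresponding template, whose size we call the \emph{cost} of the job. Let $V$ be the total cost of all jobs.

In a batch without repetitions, a relator of type $i$ accounts for a cost of $2u_i-2+1/q$. The other batches cost at
most $(n+1)\kappa$ in total, and the links added for divisibility at most $h\kappa$. So \eqref{eq:short} and
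\eqref{eq:long} give
\[
V\leq(1+1/q)(1+2/q)W+\frac{n+W}{q}+3n+(n+1+h)\kappa=(1+O(1/q))W,
\]
because $(n+1+h)\kappa=O(q^{19}n)=O(W/q)$.

\emph{Step 4: assembly.} Let $M=\lceil W/(q^4t)\rceil$, and note that $M\geq q^5n$. For a template with $N$ jobs, take
$\lceil N/M\rceil$ copies of it, and give each copy at most $M$ of these jobs. Form one frame by identifying the base
rows of all the copies. For $1\leq j\leq M$, let $z_j$ label each copy so that it reads its $j$th job, and by zeros if it
has no $j$th job. With $Z=\{z_1,\dots,z_M\}$, Proposition \ref{pro:frame} shows that $B$ realises $G$.

It remains to count. We have $|I|\leq1+V/M+\kappa$ and $|P|\leq(q+1)|I|$, while
\[
|J|+q+1\leq M+n+W/(q^5t)+q+3=(1+O(1/q))M.
\]
Since $(\kappa+1)M=O(W/q)$, we conclude that
\[
|B|\leq|I|\,(|J|+q+1)\leq(1+O(1/q))\bigl(V+(\kappa+1)M\bigr)\leq(1+O(1/q))W.\qedhere
\]
\end{proof}

To deduce Theorem \ref{th2}, put
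\[
\eta=\frac{\log d+\log\log\ell}{\log\ell},\qquad q=\lceil\log\ell\rceil,\qquad
s=\Bigl\lfloor\frac{\log(\ell/(2q^{21}))}{\log(2d-1)}\Bigr\rfloor.
\]
Then $s\log(2d-1)\geq(1-O(\eta))\log\ell$ and $1/q=O(\eta)$. Suppose first that $\eta\leq\eta_0$, where $\eta_0>0$ is a
sufficiently small absolute constant. Then $1\leq s\leq q$ and $q^{20}n\leq\ell/q\leq W$, so Proposition \ref{pro:up}
gives a band of order at most $(1+O(\eta))\Lambda$. If $\eta>\eta_0$ then $\log\ell=O(\log d)$, and so
$\ell=O(\eta\Lambda)$. In this case the band constructed for Theorem \ref{th1}, which has two $\D$-classes and $O(\ell)$
elements, is small enough.

\section{Proof of Theorem \ref{th3}}

A group is \emph{residually $2$} if each non-trivial element survives in some finite $2$-group quotient. We compare two
counts of one-relator groups with this property. For a group $F$, we write $F^2$ for the subgroup generated by all
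$x^2$, $x\in F$; it contains $[F,F]$.

\begin{lem}\label{lem:few}
Up to isomorphism, at most $N^3(4\mathrm{e}^2)^NN!$ residually $2$ one-relator groups are realised by semigroups with at
most $N$ idempotents.
\end{lem}

\begin{proof}
Let $G$ be such a group. By Proposition \ref{pro:GH}, $G\cong F/R$, where $F$ is the fundamental group of a connected
simple bipartite graph $\Gamma$ with $k\leq N$ edges, and $R$ is the normal closure of a set $T$ of squares, each joined
to the base point by a path. The five-term homology sequence \cite{St} gives an exact sequence
\[
0\longrightarrow H_2(G;\mathbb{F}_2)\longrightarrow R/R^2[R,F]\longrightarrow H_1(\Gamma;\mathbb{F}_2).
\]
The middle term is spanned by $T$, and $\dim H_2(G;\mathbb{F}_2)\leq1$ because $G$ is a one-relator group. Choose
$T_0\subseteq T$ mapping bijectively to a basis of the image of the last map. Adding at most one further square from $T$,
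we obtain a set $T_1$ spanning $R/R^2[R,F]$.

Suppose that a homomorphism from $F$ onto a finite $2$-group $Q$ kills $T_1$. The image $U$ of $R$ then satisfies
$U=U^2[U,Q]$. This forces $U=1$, since otherwise $U$ would have a subgroup of index $2$ normal in $Q$. As $G$ is
residually $2$, it follows that $R$ is the intersection of all normal subgroups of $2$-power index in $F$ that contain
$T_1$. Hence the pair $(\Gamma,T_1)$ determines $G$.

We now count these pairs. Number the rows and the columns, and let $\delta_v$ be the degree of a vertex $v$. The row
degrees and the column degrees are two compositions of $k$, so there are at most $4^k$ choices for them. A simple graph
with given degrees arises from exactly $\prod_v\delta_v!$ of the $k!$ bijections between the half-edges at rows and the
half-edges at columns. So there are at most $k!/\prod_v\delta_v!$ such graphs.

The squares in $T_0$ are linearly independent as cycles modulo $2$, so any $j$ of them use at least $j$ edges. By Hall's
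marriage theorem we can assign each of them to one of its own edges, using no edge twice. An edge $f_{ij}$ lies on at
most $(\delta_i-1)(\delta_j-1)$ squares. So there are at most $\delta_i\delta_j$ possibilities for the square, if any,
assigned to it. Given $\Gamma$, the number of choices for $T_0$ is therefore at most
\[
\prod_{f_{ij}}\delta_i\delta_j=\prod_v\delta_v^{\delta_v}\leq\mathrm{e}^{2k}\prod_v\delta_v!.
\]
Finally, a square is determined by two opposite edges, so there are at most $k^2$ choices for $T_1\setminus T_0$. This
gives at most $k^2(4\mathrm{e}^2)^kk!$ pairs, and we sum over $k\leq N$.
\end{proof}

The second half of the next proof is the standard argument for mapping tori whose monodromy is unipotent modulo $p$; see
for example \cite{AF}.

\begin{lem}\label{lem:many}
Fix an alphabet $A$ with $d\geq2$ letters. For large $\ell$ there are at least $(2d-1)^{\ell-O(\sqrt\ell\log\ell)}$
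cyclically reduced words $w$ of length at most $\ell$ such that $\pre{A}{w}$ is residually $2$.
\end{lem}

\begin{proof}
Fix distinct $a,t\in A$, and write $x_i=t^ixt^{-i}$ for $x\in A\setminus\{t\}$. Let $k$ be the power of $2$ with
$\sqrt\ell\leq k<2\sqrt\ell$. At least $(2d-1)^{k-3}$ reduced words of length $k$ begin and end with $a$. Among them
choose a set $U$ of at least $(2d-1)^{k-3}/(2k)$ words with the same exponent sum in $t$. Let $U'$ be the image of $U$
under $t\mapsto t^{-1}$, and call the words $vv'$ $(v\in U,\ v'\in U')$ \emph{blocks}. The exponent sum of $t$ is zero in
a block, and has absolute value less than $k$ in each of its prefixes. So all blocks lie in the free group $F_0$ with
basis $\{x_i: x\neq t,\ |i|<k\}$.

Let $m=\lfloor(\ell-4k-2)/(4k)\rfloor$. The $|U|^{2m}$ products of $m$ blocks are distinct reduced words, and at least
$2^{-2dk}|U|^{2m}$ of them lie in one coset of $F_0^2$. Concatenating two words from this coset, we obtain at least
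\[
2^{-4dk}|U|^{4m}\geq(2d-1)^{\ell-O(\sqrt\ell\log\ell)}
\]
reduced words $u\in F_0^2$ of length $4km$, each beginning and ending with $a$. For every such $u$ the word
\[
w=t^ka^{-1}t^{-2k}at^k\,u=a_k^{-1}a_{-k}\,u
\]
is cyclically reduced and has length at most $\ell$. We show that $G=\pre{A}{w}$ is residually $2$.

Let $F$ be the free group on the symbols $a_i$ $(-k\leq i<k)$ and $x_i$ $(x\neq a,t;\ i\in\mathbb{Z})$. Let $\varphi$
raise each index by one, except that $\varphi(a_{k-1})=a_{-k}u$. Since $u$ does not involve $a_{-k}$, this is an
automorphism of $F$. Eliminating the generators with non-zero index shows that $F\rtimes_\varphi\langle t\rangle\cong G$.
Elements outside $F$ survive in cyclic $2$-groups, so consider $1\neq g\in F$.

Let $\bar F$ be obtained from $F$ by identifying $x_i$ with $x_{i+n}$ for all $x\neq a,t$ and all $i$, where $n$ is a
power of $2$ large enough for $g$ to survive. Then $\bar F$ is free of finite rank, and $\varphi$ induces an automorphism
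of it. The element $g$ survives in a finite $2$-group $Q$ which is the quotient of $\bar F$ by a characteristic subgroup.
As $u\in F_0^2$, the map $\varphi$ permutes the basis of $\bar F/\bar F^2$ in cycles of lengths $2k$ and $n$. So it has
$2$-power order on the Frattini quotient $Q/Q^2$. The automorphisms of a finite $2$-group that are trivial on its
Frattini quotient form a $2$-group. Hence $\varphi$ has order $2^j$ on $Q$ for some $j$, and $g$ survives in the quotient
$Q\rtimes\mathbb{Z}/2^j$ of $G$.
\end{proof}

To pass from words to isomorphism types we use the following theorem of Kapovich, Schupp and Shpilrain.

\begin{pro}[{\cite[Theorem C]{KSS}}]\label{pro:KSS}
Let $|A|=d\geq2$. There are $\theta<2d-1$ and a set $Q_d$ of cyclically reduced words, containing all but
$O(\theta^\ell)$ of the cyclically reduced words of length at most $\ell$, with the following property. If $v,w\in Q_d$
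and $\pre{A}{v}\cong\pre{A}{w}$, then some automorphism of the free group that permutes $A^{\pm1}$ takes $v$ to a cyclic
permutation of $w$ or $w^{-1}$.
\end{pro}

Let $d$ be fixed and $\ell$ large. At least half of the words from Lemma \ref{lem:many} lie in $Q_d$, and at most
$2^{d+1}d!\,\ell$ of those define any one group. Let $N$ be least such that each of these groups is realised by a
semigroup with at most $N$ idempotents. Taking logarithms in Lemma \ref{lem:few} gives
\[
N(\log N+O(1))\geq\ell\log(2d-1)-O(\sqrt\ell\log\ell).
\]
By Theorem \ref{th2} we have $\log N\leq\log\ell-\log\log\ell+O(1)$. Therefore
\[
N\geq\frac{\ell\log(2d-1)-O(\sqrt\ell\log\ell)}{\log\ell-\log\log\ell+O(1)}
\geq\Bigl(1+\frac{\log\log\ell-O(1)}{\log\ell}\Bigr)\Lambda,
\]
which is the second assertion of Theorem \ref{th3}.

For the first assertion, passing to subsequences, it remains to treat a sequence of pairs $(d,\ell)$ with $d\to\infty$.
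Put $d'=\min(d,\ell/\log\ell)$, let $s$ be largest with $2\cdot3^s\leq d'$, and put $\ell'=s\lfloor\ell-3d'\rfloor$. Let
$G$ be the one-relator group just obtained for the parameters $(2,\ell')$. Rewrite its presentation over the symbols
$[v]$, $1\leq|v|\leq s$, of Section \ref{sec:up}. There are now at most $d'$ generators, at most $d'$ dictionary
relators of length at most $3$, and one more relator of length at most $\ell-3d'$. So this presentation has at most $d$
generators and length at most $\ell$. Every semigroup realising $G$ has at least $(1-o(1))\Lambda(2,\ell')$ idempotents.
Finally, $\Lambda(2,\ell')\sim\Lambda(d,\ell)$, because $\ell'\sim s\ell$, $s\log3\sim\log(2d-1)$ and
$\log\ell'\sim\log\ell$. This completes the proof.

\section{An example, two remarks and two open problems}

For small presentations the simplest frame already pays. Take a cycle of four edges, and write each relation $ab=c$ as
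the alternating word $c^{-1}a\,1^{-1}b$. Proposition \ref{pro:frame} gives a band of order
\[
4(|A|+|R|+2),
\]
to be compared with \eqref{eq:DR}. The example in \cite{DR} is the quaternion group
$\pre{a,b,c}{ab=c,\ bc=a,\ ca=b}$, for which \eqref{eq:DR} equals $50$. Our band has $32$ elements, and its generators
$f_{ij}$ take the following values:
\[
\begin{array}{|c|ccc|ccc|}
\hline
0&a&b&c&(ab,c)&(bc,a)&(ca,b)\\
\hline\hline
1&1&1&1&1&1&1\\
1&a&b&c&c&a&b\\
1&1&1&1&b&c&a\\
1&a&b&c&b&c&a\\
\hline
\end{array}
\]

\begin{rem}
Every group is also realised by a band whose minimal ideal has only three columns. Take $C_1=A\cup\{0\}$, $Y_1=\{y\}$ and
a single labelling, and identify $g_{a,y}$ with $a$. For each relation $ab=c$, attach to the base row a cycle of six
lines, passing through new rows of colours $a,0,b,0,c$, and complete each line by rows of its own. With labels
$0,y,0,y,y,0$ this cycle reads $abc^{-1}$. On the other hand, a $\D$-class with two columns $0,1$ yields a free group,
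since each square only gives a relation $f_{i1}=f_{k1}$.
\end{rem}

\begin{rem}\label{rem:mid}
Suppose only that $d=o(\ell)$. Let $q\to\infty$ so slowly that $q\leq\log\ell$ and $4dq^{20}\leq\ell$, and take the
largest $s$ allowed in Proposition \ref{pro:up}. Then $s\geq1$ and $(s+1)\log(2d-1)\geq(1-o(1))\log\ell$, whence
\[
(1-o(1))\Lambda\leq\beta(d,\ell)\leq(1+o(1))\min(\ell,2\Lambda).
\]
In particular $\beta(d,\ell)\sim\Lambda\sim\ell$ when $d=o(\ell)$ and $d=\ell^{1-o(1)}$.
\end{rem}

For $d$ a fixed power of $\ell$, Remark \ref{rem:mid} determines the leading constant only to within a factor of two.

\begin{que}
What is the asymptotic value of $\beta(\lfloor\ell^\alpha\rfloor,\ell)$ for $0<\alpha<1$?
\end{que}

Theorems \ref{th2} and \ref{th3} compare bands with arbitrary semigroups in the worst case. We do not know whether such a
comparison holds for each group separately.

\begin{que}
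Is there a constant $c$ such that every group realised by a semigroup with $N$ idempotents is realised by a band of order
at most $cN$?
\end{que}

\end{document}
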